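\documentclass[twoside,a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{On the Linking of Two Geodesics by a Whisker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textit{Let $V$ be the region bounded by the first conjugate locus in a tangent space of a complete Riemannian manifold. A curve in $V$ is called linking if the exponential map sends it to a whisker, i.e.\ to a loop which factors through a tree. Angulo conjectured that every manifold is strongly sutured, which means that linking curves lead from every point of $V$ to a point where the exponential map is, in a suitable sense, open. We show that this is false for a smooth metric on $S^n$, for each $n\geq 3$, and true for all real analytic metrics in all dimensions. In the analytic case two geodesics are linked if and only if they are homotopic. This is deduced from a statement valid for every smooth metric, which also gives a version in which the linking curve is replaced by a finite reducible word.}
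\end{abstract}

Let $M$ be a connected, complete, smooth Riemannian manifold of dimension $n\geq2$, let $p\in M$, and let $E=\exp_p$. For $x\in T_pM$ we write $\gamma_x(t)=E(tx)$, where $t\in I=[0,1]$. Since $E$ is onto, $M$ is obtained from a vector space by making identifications, and one would like to know where these come from. If $\gamma_x$ and $\gamma_y$ have the same endpoint and are not homotopic (always with fixed endpoints), the explanation is the fundamental group. If they are homotopic, it has to be sought in the singularities of $E$, which may lie far from both $x$ and $y$.

The question arises in a problem of Ambrose. Let $M_2$ be a second complete manifold, $L:T_pM\to T_{p_2}M_2$ a linear isometry, and $E_2=\exp_{p_2}\circ L$. Parallel transport along corresponding geodesics turns $L$ into a linear isometry $L_x:T_{E(x)}M\to T_{E_2(x)}M_2$. The curvatures are called related if every $L_x$ carries one curvature tensor to the other. By Cartan's lemma the local branches of $E_2\circ E^{-1}$ are then isometries, and the difficulty is to show that they fit together. One way to see that $E_2(x)=E_2(y)$ is to join $x$ to $y$ by a curve whose image under $E$ cannot be detected by parallel transport. This leads to the following

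\begin{definition}
A tree is a compact, connected, locally connected metric space containing no circle. A loop $u:I\to M$ is a whisker if $u=F\circ T$, where $T$ is a loop in a tree and $F$ is continuous. It is a finite whisker if it can be cut into finitely many pieces which all disappear when adjacent pieces that are reverses of each other are successively cancelled. A linking curve is a continuous curve $Y$ in $T_pM$ for which $E\circ Y$ is a whisker.
\end{definition}

We denote by $V$ the set of those $x\in T_pM$ for which $\gamma_x(t)$ is not conjugate to $p$ for any $0<t<1$. It is closed, by the index theorem, and contains all minimizing vectors. If $x\in V$ and $t<1$, then $tx$ is an interior point of $V$ at which $E$ is a local diffeomorphism. The work on which we build is, in order of appearance:

\begin{itemize}
\item[i-] Ambrose \cite{ambrose} proved that two simply connected manifolds are isometric if their curvatures are related along broken geodesics. He conjectured that unbroken ones suffice, and verified this for analytic data.
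\item[ii-] Hebda \cite{hebda87} introduced linking curves, under another name, and found them in the tangent cut locus of a surface. With the regularity established in \cite{hebda94,itoh}, this settled the conjecture for surfaces. He works with \textit{fully tree-formed} curves. These are the absolutely continuous curves $u$ which factor through a quotient map $T$ of $I$, with $T(0)=T(1)$, in such a way that $\int_s^t\varphi(\dot u)=0$ whenever $T(s)=T(t)$ and $\varphi$ is a continuous covector field along $u$ factoring through $T$. He later treated generic metrics in all dimensions by a different method \cite{hebda10}.
\item[iii-] Hambly and Lyons \cite{hambly} proved that a curve of bounded variation is a whisker if and only if all its iterated integrals vanish. See \cite{bgly} for the formulation in terms of trees.
\item[iv-] Tlas \cite{tlas} attached a transfinite word to every $C^1$ loop. He showed that factorizability through a tree, triviality of the holonomy for a semi-simple group, and reducibility of all finite truncations of the word are one and the same condition.
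\item[v-] Angulo \cite{angulo} showed that in dimension three linking curves cannot in general be found in the tangent cut locus, and proposed to look for them in $V$. He proved that the manifolds described in the next definition satisfy Ambrose's conjecture, and that in dimension three they include a residual set of metrics. He conjectured that every manifold is of this kind.
\end{itemize}

\begin{definition}\label{def:sutured}
Two points of $V$ are strongly linked if they are joined by an absolutely continuous curve $Y$ in $V$ such that $E\circ Y$ is fully tree-formed. Given $M_2$ with related curvature, an open subset $W$ of $V$ is unequivocal if $E(W)$ is open and $E_2=\varphi\circ E$ on $W$ for an isometry $\varphi:E(W)\to E_2(W)$. A point $y\in V$ is unequivocal if it has connected unequivocal neighbourhoods whose images form a neighbourhood base at $E(y)$. Finally, $(M,p)$ is strongly sutured if, for any such $M_2$, every $x\in V$ is strongly linked to an unequivocal $y$ with $|y|\leq|x|$.
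\end{definition}

Our purpose is to decide Angulo's conjecture. We prove that:

\begin{itemize}
\item[a-] For every smooth metric, two homotopic geodesics are linked by finite reducible words of arbitrarily small mesh (theorem \ref{thm:words}).
\item[b-] For every $n\geq3$ there is a smooth metric on $S^n$ which is not strongly sutured, so that the conjecture is false (theorem \ref{thm:example}).
\item[c-] For every analytic metric, two homotopic geodesics are linked by a finite whisker, and the conjecture is true (theorem \ref{thm:analytic} and its corollary).
\end{itemize}

Some comments on these statements may be helpful:

\begin{itemize}
\item In \cite[Section 5.1]{angulo} it is not specified how the unequivocal sets are situated with respect to $y$, although they are afterwards used as neighbourhoods. We have taken them to be connected neighbourhoods, and (b) depends on this reading. Some such condition is needed if the conjecture is to concern linking curves at all. Without it, every point is unequivocal as soon as the conclusion of Ambrose's conjecture holds for the universal cover, and constant curves always suffice. We make no claim about that version, which merely restates Ambrose's conjecture.
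\item An absolutely continuous finite whisker is fully tree-formed, and a fully tree-formed curve $u$ is a whisker. To see the second statement, embed $M$ in a Euclidean space. If an iterated integral $J(t)$ of $u|_{[0,t]}$ factors through $T$, then so does the next one, by the defining condition applied to $\varphi=J\,dx^i$. Hence all iterated integrals of $u$ vanish, and [iii] applies. Thus (c) is proven for the most restrictive of the three notions and (b) for the least restrictive.
\item The words of theorem \ref{thm:words}(b) are analogous to those of \cite{tlas}, where being a whisker is a property of a word, and can be tested on finite words. There the curve is given and the words are extracted from it. Here we construct the words first, and then ask whether a curve realizes them.
\item The space in step 1 of theorem \ref{thm:words} is modelled on the synthesis manifolds of \cite{oneill,angulo}. Prescribing a wave front and filling it in with a geodesic ball goes back to \cite{weinstein,gluck}. Flat functions whose perturbed minimizers fail to converge are familiar in optimization \cite{bolte}.
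\item For smooth metrics we do not decide whether all surfaces are strongly sutured, nor whether homotopic geodesics from the \textit{interior} of $V$ are always linked.
\end{itemize}

We start with the words. An $\epsilon$-chain is a finite sequence $x_0,\dots,x_k$ in $T_pM$ with $|x_i-x_{i-1}|<\epsilon$. Take as letters the ordered pairs $(q,q')$ of distinct points of $M$, the inverse of $(q,q')$ being $(q',q)$. The word of the chain is the sequence of pairs $(E(x_{i-1}),E(x_i))$, with the pairs having equal entries omitted. It is reducible if successive cancellation of adjacent inverse letters leaves nothing. In that case $E(x_0)=E(x_k)$.

\begin{theorem}\label{thm:words}
Let $\Lambda$ be either $V$ or $T_pM$, and let $Z=\{(x,y)\in\Lambda\times\Lambda:E(x)=E(y)\}$. Suppose that $(x,y)\in Z$ and that $\gamma_x$ and $\gamma_y$ are homotopic. Then:
\begin{itemize}
\item[a-] $(x,y)$ belongs to every equivalence relation on $\Lambda$ which is an open and closed subset of $Z$.
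\item[b-] For every $\epsilon>0$ there is an $\epsilon$-chain in $\Lambda$ from $x$ to $y$ whose word is reducible.
\end{itemize}
\end{theorem}

\begin{proof}
Being joined by an $\epsilon$-chain with reducible word is an equivalence relation contained in $Z$. Suppose that $(x,y),(x',y')\in Z$, with $|x-x'|<\epsilon$ and $|y-y'|<\epsilon$. Adding $x'$ and $y'$ at the two ends of a chain from $x$ to $y$ either conjugates its word by a letter or leaves it unchanged. So this relation is open and closed in $Z$, and (b) follows from (a).

Let $\sim$ be a relation as in (a). The hypothesis says that
\begin{equation}\label{eq:star}
\text{if }(x_j,y_j)\to(x,y)\text{ in }Z,\text{ then for large }j,\quad x_j\sim y_j\iff x\sim y.
\end{equation}
Replacing $M$ by its universal cover, and $\sim$ by its intersection with the set $Z$ of the cover, we may assume that $M$ is simply connected. We have to show that $\sim$ is all of $Z$. In the first two steps we restrict $\sim$ to $V$, and write $[x]$ for the class of $x$ in $V$.

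\medskip
\textit{Step 1: The classes at which $E$ is open form a Riemannian manifold.}

Let $\xi$ be a class and $q$ its image. Call $\xi$ \textit{full} if there is a compact $K\subset V$ such that $E(K)$ is a neighbourhood of $q$ and $K\cap E^{-1}(q)\subset\xi$. By (\ref{eq:star}) and the compactness of $K$, for all $q'$ near $q$ the nonempty set $K\cap E^{-1}(q')$ lies in a single class $s_K(q')$. This class is again full, with the same $K$. For the same reason, two maps $s_K$ and $s_{K'}$ which agree at a point agree near it, and two which differ at a point differ everywhere near it.

The images of open sets under the maps $s_K$ are therefore a basis for a Hausdorff topology on the set of full classes, in which $\pi[x]=E(x)$ is a local homeomorphism onto an open subset of $M$. Pull back the smooth structure and the metric by $\pi$. Let $N$ be the connected component of $o=[0]$.

If $x_j\to x$ in $V$, and $\xi$ is a full class over $E(x)$, then (\ref{eq:star}) and compactness also give
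\begin{equation}\label{eq:dagger}
\text{for large }j,\qquad [x_j]=s_K(E(x_j))\iff[x]=\xi.
\end{equation}
Now let $x\in V$. For $t<1$ the class $[tx]$ is full, since $E$ is a local diffeomorphism at the interior point $tx$. By (\ref{eq:dagger}), $t\mapsto[tx]$ is the lift of $\gamma_x|_{[0,1)}$ to $N$ starting at $o$. Moreover, this lift extends to $t=1$ if and only if $[x]$ is full, and it then ends at $[x]$.

\medskip
\textit{Step 2: $N$ is complete.}

We shall use the following lemma, whose proof is given in the Appendix.

\begin{lemma}
Let $\pi:N\to M$ be a local isometry with $\pi(o)=p$, and suppose that the closed balls about $o$ of radius less than $R$ are compact. Let $q\in M$, and let $C$ be a nonempty, compact, relatively open subset of $Q=\{x\in V:E(x)=q,\ |x|=R\}$. Let $\delta\in(0,R)$ be less than the injectivity radius at $q$, and let $D$ be the closed ball of radius $R-\delta$ about $o$. For $x\in Q$ let $\zeta(x)\in D$ be the point reached by the lift of $\gamma_x$ after length $R-\delta$. Suppose that $d(\pi\zeta,q)\geq\delta$ for all $\zeta\in D$ near $\zeta(C)$. Then $E$ maps every neighbourhood of $C$ in $V$ onto a neighbourhood of $q$.
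\end{lemma}

Assume that $N$ is not complete. By the Hopf--Rinow theorem there is a largest $R<\infty$ such that $\exp_o$ is defined on the open ball of radius $R$. By the usual proof of that theorem, the closed balls about $o$ of radius less than $R$ are compact. As the domain of $\exp_o$ is open, there is an $x_0$ with $|x_0|=R$ such that $\gamma_{x_0}$ lifts on $[0,1)$ but not on $I$. This lift is minimizing. Indeed, if its distance from $o$ were less than $tR$ at some time $t$, the rest of it would stay in a compact ball and would extend. Hence $x_0\in V$, and $\xi=[x_0]$ is not full.

Put $q=E(x_0)$ and $C=\{x\in\xi:|x|=R\}$. By (\ref{eq:star}), $C$ is compact and open in $Q$. By step 1, none of the $\gamma_x$ with $x\in C$ lifts on all of $I$. Take $\delta$ as in the lemma, and so small that every ball of radius $\delta$ centred within $2\delta$ of $q$ is a convex normal ball.

Let $\zeta\in D$ be at distance less than $\delta$ from $\zeta(x)$, for some $x\in C$. The closed balls about $\zeta$ of radius less than $\delta$ are compact, so $\pi$ maps $B(\zeta,\delta)$ diffeomorphically onto $B(\pi\zeta,\delta)$. The latter ball contains $\pi\zeta(x)$. If it also contained $q$, then by convexity it would contain the final piece of $\gamma_x$, which joins these two points. This piece would then lift starting at $\zeta(x)$, which is impossible. Thus $d(\pi\zeta,q)\geq\delta$, and the lemma applies.

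By (\ref{eq:star}), a sufficiently small compact neighbourhood $K$ of $C$ in $V$ satisfies $K\cap E^{-1}(q)\subset\xi$. By the lemma, $E(K)$ is a neighbourhood of $q$. So $\xi$ is full, which is a contradiction.

\medskip
\textit{Step 3: Any two points of $\Lambda$ with the same image are equivalent.}

A local isometry defined on a complete manifold is a covering, so $\pi:N\to M$ is a bijection. Every geodesic lifts, so by step 1 every class in $V$ belongs to $N$. Therefore points of $V$ with the same image are equivalent.

Now let $x\in\Lambda$, and consider the set of $t\in I$ for which $tx$ is equivalent to the points of $V$ over $E(tx)$. It contains $0$. Over each $E(tx)$ there is a minimizing vector, and these vectors lie in a compact subset of $V$. So (\ref{eq:star}) shows that the set is open and closed. It therefore contains $1$, which finishes the proof.
\end{proof}

It is tempting to let $\epsilon\to0$ in order to obtain a curve. The next theorem shows that this cannot always be done.

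\begin{theorem}\label{thm:example}
For every $n\geq3$ there are a smooth metric on $S^n$, a point $p$, and a non-minimizing vector $x\in V$ such that:
\begin{itemize}
\item[a-] Every linking curve in $V$ which starts at $x$ ends at $x$.
\item[b-] There is a neighbourhood $O$ of $E(x)$ such that, if $W\subset V$ is connected, $x\in W$ and $E(W)\subset O$, then $E(W)$ is not a neighbourhood of $E(x)$.
\end{itemize}
In particular, $(S^n,p)$ is not strongly sutured.
\end{theorem}

\begin{proof}
The idea is to make the image of a neighbourhood of $x$ a thin horn, and to make the remaining preimages of the horn spiral instead of converging. There are four steps.

\medskip
\textit{Step 1: The metric.}

Write the points of $S^{n-1}\subset\mathbb R^{n-1}\times\mathbb R$ as $\omega=(\sqrt{1-z^2}\,\theta,z)$, with $\theta\in S^{n-2}$, and let $a=(0,1)$ be the north pole. Choose smooth functions $\psi$ and $k$ on $[-1,1]$ such that:
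\begin{itemize}
\item $\psi(z)=e^{-1/|z|}$ for $z\leq\frac14$, $\psi(z)=1-(1-z)^2$ for $z\geq\frac12$, and $\psi'>0$ on $(0,1)$.
\item $k(z)=e^{-5/(4z)}$ for $0<z\leq\frac14$, and $k(z)=0$ for $z\leq0$ and for $z\geq\frac12$.
\end{itemize}
For $z>0$ let $b(z)=(\cos\frac1z,\sin\frac1z,0,\dots,0)\in\mathbb R^{n-1}$. This is where $n\geq3$ is needed. Define the smooth function
\[
f(\omega)=\psi(z)+\eta\,k(z)\langle\theta,b(z)\rangle,
\]
the second term being $0$ for $z\leq0$. As $z\downarrow0$ we have $|k'|+k|b'|=o(\psi')$. So we can fix a small $\eta>0$ for which $\partial_zf>0$ on $0<z<1$, and we have
\begin{equation}\label{eq:fz}
\partial_zf=z^{-2}e^{-1/z}(1+o(1))\quad\text{as }z\downarrow0,\qquad\partial_zf<0\quad\text{for }-1<z<0.
\end{equation}
The critical points of $f$ are thus the two poles and the points of the equator. The Hessian $\nabla^2f$ vanishes at the north pole and on the equator, and is negative definite at the south pole.

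Let $h=1+\varepsilon f$, with $\varepsilon>0$ small. Then $h$ is the support function of a smooth strictly convex body $\Omega\subset\mathbb R^n$ close to the unit ball. Put
\[
\Phi(\omega,r)=(h(\omega)+3-r)\,\omega+\nabla h(\omega).
\]
The map $\Phi(\cdot,3)$ parametrizes $\partial\Omega$, and the values $r\leq3$ parametrize the exterior of $\Omega$. We have $\partial_r\Phi=-\omega$ and, for $v$ tangent to $S^{n-1}$,
\begin{equation}\label{eq:dphi}
d\Phi(v)=(h+3-r+\nabla^2h)\,v.
\end{equation}
So on the exterior of $\Omega$ the Euclidean metric has the form $dr^2+g_r$, with $g_r$ a metric on $S^{n-1}$. Choose a smooth family of metrics $\hat g_r$, $0<r\leq3$, equal to $r^2$ times the round metric for $r\leq1$ and to $g_r$ for $r\geq2$. Then $dr^2+\hat g_r$ is a smooth metric on the ball $\{r\leq3\}$, whose centre we call $p$. Glue this ball to the Euclidean body $\Omega$ by $\Phi(\cdot,3)$. The result is a smooth Riemannian manifold $M$. It is diffeomorphic to $S^n$, as one sees by letting $\varepsilon$ decrease to $0$.

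The radial lines are geodesics from $p$, and have no conjugate points for $r\leq3$. They continue in $\Omega$ as straight lines, and for small $\varepsilon$ they remain in $\Omega$ up to $r=\frac92$. So $E(r\omega)=\Phi(\omega,r)$ for $3\leq r\leq\frac92$. By (\ref{eq:dphi}) the first conjugate point occurs close to $r=4$, when $h+3-r+\nabla^2h$ ceases to be positive definite. In particular $V$ is compact. On $\{r\geq3\}$ use the coordinates $(\omega,s)$, where $\varepsilon s=h(\omega)+3-r$. There
\begin{equation}\label{eq:model}
V=\{s+\nabla^2f(\omega)\geq0\},\qquad \Psi:=\varepsilon^{-1}E=s\,\omega+\nabla f(\omega),
\end{equation}
the inequality being one of quadratic forms.

A point of $V$ is mapped to $0\in\Omega$ exactly when $s=0$, $\nabla f=0$ and $\nabla^2f\geq0$. Hence
\[
V\cap E^{-1}(0)=\{x\}\cup C,\qquad x=(a,0),\quad C=\{z=0,\ s=0\}.
\]
The vector $x$ has length $4+\varepsilon$, while the vectors in $C$ have length $4$.

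\medskip
\textit{Step 2: There is a neighbourhood $U$ of $x$ in $V$, disjoint from $C$, which $\Psi$ maps into the horn}
\[
H=\{(q',\sigma)\in\mathbb R^{n-1}\times\mathbb R:\ \sigma\geq0,\ |q'|\leq15\,\sigma^{3/2}\}.
\]

Let $\phi$ be the angle between $\omega$ and $a$, so that $f=1-(1-\cos\phi)^2$ near $a$. Then $|\nabla f|\leq\phi^3$. In the directions tangent to the parallels, $\nabla^2f$ has the eigenvalue $\cot\phi\;\partial_\phi f=-2(1-\cos\phi)\cos\phi$. By (\ref{eq:model}), the points of $V$ near $x$ therefore satisfy $s\geq\phi^2/2$, and so
\[
|\Psi-sa|\leq s\phi+\phi^3\leq3s\phi\leq5s^{3/2}.
\]
Writing $\Psi=(q',\sigma)$, we get $\sigma\geq s/2$ for small $s$, and $|q'|\leq5(2\sigma)^{3/2}\leq15\,\sigma^{3/2}$.

We call $\sigma$ the height. Every point of $H$ other than $0$ has positive height.

Part (b) follows from this step. Shrink $U$ so that it is open and disjoint from an open neighbourhood $U_C$ of $C$. By compactness, $V\cap E^{-1}(O)\subset U\cup U_C$ for a small neighbourhood $O$ of $0$. A set $W$ as in (b) then lies in $U$, so that $E(W)\subset\varepsilon H$.

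\medskip
\textit{Step 3: For every $y\in C$ there are a neighbourhood $U'$ of $y$ in $V$, not containing $x$, and positive numbers $\sigma_j\to0$, such that $\Psi(U')$ contains no point of $H$ of height $\sigma_j$.}

Let $\theta_0$ be the $\theta$-coordinate of $y$, and let $U'$ be given by $|\theta-\theta_0|\leq\frac12$, $|z|\leq\frac14$, $|s|\leq1$. Choose $w_0$ so that $b_0=(\cos w_0,\sin w_0,0,\dots,0)$ is orthogonal to $\theta_0$. Put
\[
w_j=w_0+2\pi j,\qquad\sigma_j=w_j^2e^{-w_j}.
\]
We show that these $\sigma_j$ work once $j$ is large. If not, then for infinitely many $j$ there is a point $(\omega,s)\in U'$ with $\Psi(\omega,s)=q=(q',\sigma_j)\in H$. All limits below are taken along these $j$.

Since $|\nabla f(\omega)|\leq|q|\to0$, we have $z\to0$. The equation $\Psi(\omega,s)=q$ says that $f$ has the same gradient at $\omega$ as the function
\[
\langle q,\omega\rangle=\sqrt{1-z^2}\,\langle q',\theta\rangle+\sigma_jz.
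\]
Comparing the $z$-derivatives gives $\partial_zf=\sigma_j(1+o(1))$. By (\ref{eq:fz}) we get $z>0$ and, with $w=1/z$,
\[
w^2e^{-w}=w_j^2e^{-w_j}(1+o(1)).
\]
The function $w-2\log w$ has derivative at least $\frac12$ for $w\geq4$. So $w-w_j\to0$, and $b(z)\to b_0$.

Comparing the $\theta$-derivatives gives $\eta k(z)\,b(z)^\perp=\sqrt{1-z^2}\,(q')^\perp$, where $\perp$ denotes the component orthogonal to $\theta$. Therefore
\[
|b(z)^\perp|\leq\frac{15\,\sigma_j^{3/2}}{\eta\,k(z)}=O\big(w^3e^{-w/4}\big)\longrightarrow0.
\]
It follows that $|\langle\theta,b_0\rangle|\to1$. But $|\langle\theta,b_0\rangle|=|\langle\theta-\theta_0,b_0\rangle|\leq\frac12$, a contradiction.

\medskip
\textit{Step 4: No linking curve in $V$ leads from $x$ to another point.}

Let $Y:I\to V$ be a linking curve with $Y(0)=x$ and $Y(1)\neq x$. Write $E\circ Y=F\circ T$, where $T$ is a loop in a tree. Then $Y(1)\in C$. Among all pairs of times $(\alpha,\beta)$ with
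\[
Y(\alpha)=x,\qquad Y(\beta)\in C,\qquad T(\alpha)=T(\beta),
\]
choose one for which $|\alpha-\beta|$ is least. This is possible because these pairs form a nonempty compact set, and clearly $\alpha\neq\beta$. Reversing the parameter if necessary, assume that $\alpha<\beta$, and let $\tau=T(\alpha)$.

No $t\in(\alpha,\beta)$ satisfies $T(t)=\tau$. For $Y(t)$ would be either $x$ or a point of $C$, and in both cases we would have a closer pair.

Take $U'$ and $\sigma_j$ from step 3, with $y=Y(\beta)$. Choose $0<\mu<(\beta-\alpha)/2$ such that $Y([\alpha,\alpha+\mu])\subset U$ and $Y([\beta-\mu,\beta])\subset U'$. Recall that two points of a tree are joined by a unique arc, which is contained in the image of every path between them. The points $T(\alpha+\mu)$ and $T(\beta-\mu)$ are joined by a path avoiding $\tau$. So the arcs from $\tau$ to these two points have in common a nondegenerate initial arc $A$, and
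\[
A\subset T([\alpha,\alpha+\mu])\cap T([\beta-\mu,\beta]).
\]
Consequently $\varepsilon^{-1}F(A)$ is a connected subset of $H\cap\Psi(U')$ which contains $0$. It misses the heights $\sigma_j$, which tend to $0$, so it is equal to $\{0\}$.

Now take a point of $A$ other than $\tau$, and write it as $T(\alpha')=T(\beta')$ with $\alpha'\in(\alpha,\alpha+\mu]$ and $\beta'\in[\beta-\mu,\beta)$. Both $Y(\alpha')\in U$ and $Y(\beta')\in U'$ are mapped to $0$, so $Y(\alpha')=x$ and $Y(\beta')\in C$. This is a closer pair, and the contradiction proves (a).

By (a), $x$ is strongly linked only to itself. By (b), it is not unequivocal, whatever $M_2$ may be.
\end{proof}

The example depends on a function which is flat along the equator. For analytic metrics the words of theorem \ref{thm:words} can always be realized by curves. We use the following standard facts about subanalytic sets \cite{bierstone,dries}.

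\begin{itemize}
\item The class is closed under Boolean operations and proper projections. A bounded subanalytic subset of $\mathbb R$ is a finite union of points and intervals.
\item Subanalytic sets are locally connected. Their components are subanalytic, and any two points of one component are joined within it by a piecewise analytic curve.
\item A compact subanalytic set which projects onto $I$ has a subanalytic section. This consists of finitely many curves over consecutive subintervals, each extending to the closed subinterval and piecewise analytic after reparametrization.
\end{itemize}

\begin{theorem}\label{thm:analytic}
Suppose that the metric is real analytic, and let $x,y\in T_pM$. The following four conditions are equivalent:
\begin{itemize}
\item[a-] $E(x)=E(y)$, and $\gamma_x$ is homotopic to $\gamma_y$.
\item[b-] $x$ and $y$ are joined by a piecewise analytic curve $Y$ such that $E\circ Y$ is a finite whisker.
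\item[c-] $x$ and $y$ are joined by a $C^1$ curve $Y$, stationary at its ends, such that $E\circ Y$ is a loop with trivial holonomy for every smooth connection on $M\times SU(2)$.
\item[d-] $x$ and $y$ are joined by a linking curve.
\end{itemize}
If $x,y\in V$, the curves can be taken in $V$.
\end{theorem}

\begin{proof}
For $(a)\implies(b)$, let $\Lambda=V$ if $x,y\in V$, and $\Lambda=T_pM$ otherwise. The map $E$ is analytic. The complement of $V$ is the projection of the set of pairs $(v,t)$ with $0<t<1$ for which $dE_{tv}$ is singular. So $V$ and $Z$ are subanalytic.

Call two points of $\Lambda$ equivalent if they are joined in $\Lambda$ by a curve as in (b). This is an equivalence relation contained in $Z$. Suppose that $Y$ is such a curve from $v$ to $w$, and that $(\alpha,\beta)$ is a piecewise analytic curve in $Z$ from $(v,w)$ to $(v',w')$. Put $u=E\circ\alpha=E\circ\beta$, and denote reversal by a bar. Then $\overline\alpha\cdot Y\cdot\beta$ joins $v'$ to $w'$, and its image $\overline u\cdot(E\circ Y)\cdot u$ is a finite whisker. The relation is therefore a union of components of $Z$. These are open and closed, so theorem \ref{thm:words} applies.

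For $(b)\implies(c)$, reparametrize $Y$ so that it stops at the ends of its pieces. Parallel transports along mutually reverse pieces cancel.

$(c)\implies(d)$ is contained in \cite[Theorem 3]{tlas}, according to which a $C^1$ loop, stationary at its ends, whose holonomy is trivial for all such connections factors through a tree.

For $(d)\implies(a)$, note that $E\circ Y$ is a null-homotopic loop, since trees are contractible. The loop $\gamma_x\cdot(E\circ Y)\cdot\overline{\gamma}_y$ is also null-homotopic, being the image of a loop in $T_pM$.
\end{proof}

From this we obtain the

\begin{corollary}
If the metric is real analytic, then:
\begin{itemize}
\item[a-] $(M,p)$ is strongly sutured.
\item[b-] Every null-homotopic piecewise analytic loop at $p$ becomes, after finitely many finite whiskers are inserted, the image under $E$ of a loop in $V$ based at $0$. In particular the two loops have the same holonomy for every connection.
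\end{itemize}
\end{corollary}

\begin{proof}
Both statements descend from the universal cover, so we assume that $M$ is simply connected.

For (b), take $R$ so large that $E(V\cap\{|x|\leq R\})$ contains the loop. By the third fact above, the loop is covered by finitely many consecutive curves in $V$. Close the gaps between them, and join the two ends to $0$, by theorem \ref{thm:analytic}.

For (a), let $x\in V$, let $q=E(x)$, and let $y$ be a minimizing vector over $q$. Then $|y|\leq|x|$, and $x$ is strongly linked to $y$ by theorem \ref{thm:analytic}. It remains to show that $y$ is unequivocal. If $y=0$ this is Cartan's lemma, so assume that $R=|y|>0$.

Let $C$ be the component of $y$ in $V\cap E^{-1}(q)$. By the Gauss lemma the norm is constant along piecewise analytic curves in this set. Hence $C$ is compact, is open in the fibre, and consists of vectors of length $R$. Choose a compact subanalytic neighbourhood $K$ of $C$ in $V$ such that $K\cap E^{-1}(q)=C$ and $E(K)$ lies in a normal ball about $q$. Put
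\[
\rho=d(E(\cdot),q),\qquad W_r=\{v\in K:\rho(v)<r\}.
\]
For small $r$ the set $W_r$ is open in $V$. The lemma applies with $N=M$, its last hypothesis being the triangle inequality. So $E(W_r)=B(q,r)$ for small $r$.

The values of $\rho$ at its local minima on $K$ form a countable, bounded, subanalytic set, and so there are finitely many of them. Each component of $W_r$ contains a local minimum. For small $r$ each component therefore meets the connected set $C$, which means that $W_r$ is connected.

Now let $M_2$ have related curvature. We use two results of \cite[Section 4]{angulo}, which extend those of \cite{hebda87}. First, along an absolutely continuous curve $Y$ in $V$, the maps $L_{Y(t)}$ carry the velocity and the parallel transport of $E\circ Y$ to those of $E_2\circ Y$. Second, $E_2(v)=E_2(w)$ and $L_v=L_w$ whenever $v$ and $w$ are strongly linked.

By the second result and theorem \ref{thm:analytic}, the formula $\varphi(E(v))=E_2(v)$, $v\in W_r$, defines a map $\varphi$ on $B(q,r)$, and $L_v$ depends only on $E(v)$. Any analytic curve $c$ in $B(q,r)$ is covered by finitely many consecutive curves in $W_r$. By the first result, the maps $L_v$ thus carry the velocity and parallel transport of $c$ to those of $\varphi\circ c$. Applied to the geodesics from $q$, this gives
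\[
\varphi=\exp_{E_2(y)}\circ L_y\circ\exp_q^{-1},
\]
so for small $r$ the map $\varphi$ is a diffeomorphism onto $E_2(W_r)$. Applied to arbitrary $c$, it shows that $\varphi$ preserves lengths. Hence $W_r$ is unequivocal for all small $r$.
\end{proof}

\section*{Appendix}

We prove the lemma stated in step 2 of theorem \ref{thm:words}, keeping its notation.

\begin{proof}
Let $q'\in M$, and suppose that $\zeta$ is a local minimum point on $D$ of the function $d(\pi\,\cdot,q')$, with positive value. Then $d(o,\zeta)=R-\delta$, as otherwise $\zeta$ could be moved within $D$ towards $q'$. Let $c$ be the projection of a minimizing geodesic from $o$ to $\zeta$, followed by a minimizing geodesic from $\pi\zeta$ to $q'$.

Consider a piecewise smooth variation $c_\nu$ of $c$ with fixed endpoints. For small $\nu$, the initial part of $c_\nu$ of length $R-\delta$ lifts to $N$, and the lift ends at a point of $D$ close to $\zeta$. The remaining part of $c_\nu$ therefore has length at least $d(\pi\zeta,q')$. So no such variation shortens $c$. It follows that $c$ has no corner and no conjugate point before its end. In other words, $c$ is a reparametrization of $\gamma_v$ for a vector $v=v(\zeta,q')$ with
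\[
v\in V,\qquad E(v)=q',\qquad|v|=R-\delta+d(\pi\zeta,q'),
\]
and the lift of $\gamma_v$ reaches $\zeta$ after length $R-\delta$. We make the following claim:

\medskip
\textit{If $q_j\to q$, and $\zeta_j$ are such local minimum points for $q_j$ which converge to $\zeta(x)$ with $x\in C$, then $v(\zeta_j,q_j)\to x$.}
\medskip

Indeed, the norms of these vectors tend to $R$. If $v$ is a limit point, then $\gamma_v$ passes through $\pi\zeta(x)$ after length $R-\delta$, and reaches $q$ after a further length $\delta$. There is only one geodesic of length $\delta$ between these two points. So $\gamma_v$ and $\gamma_x$ share their final piece, and $v=x$.

Near $\zeta(C)$ the function $d(\pi\,\cdot,q)$ is at least $\delta$ on $D$, and on $\zeta(C)$ it equals $\delta$. Any nearby $\zeta\in D$ at which it equals $\delta$ is a local minimum point, and gives a vector $v(\zeta,q)\in Q$. If $\zeta$ is close enough to $\zeta(C)$, then by the claim this vector is close to $C$. As $C$ is compact and open in $Q$, the vector lies in $C$, and $\zeta\in\zeta(C)$. Thus $\zeta(C)$ has a compact neighbourhood $D'$ in $D$ on which $d(\pi\,\cdot,q)$ attains its minimum exactly on $\zeta(C)$.

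Finally, let $q_j\to q$, and let $\zeta_j$ minimize $d(\pi\,\cdot,q_j)$ on $D'$. The $\zeta_j$ accumulate only on $\zeta(C)$, so for large $j$ they are local minimum points on $D$, with value close to $\delta$. By the claim, $q_j=E(v_j)$ for vectors $v_j\in V$ whose distance from $C$ tends to $0$. Since the sequence $q_j$ was arbitrary, the lemma follows.
\end{proof}

\end{document}
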